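\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\fP}{\mathfrak P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A characterization of the boundary spectral data of Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Neumann eigenvalues and the boundary traces of the eigenfunctions determine
a compact Riemannian manifold. We solve the corresponding existence problem: we
give necessary and sufficient conditions for a sequence of numbers and functions
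to be the data of a smooth manifold. The dimension $n\geqslant2$ is arbitrary,
and neither the metric nor the topology is prescribed.

The main condition is that certain projections in $\ell_2$, written explicitly
in terms of the data, commute. Together with a completeness condition, it forces
the diagonal operator with the given eigenvalues to generate a diffusion. Two
regularity conditions then make the Gelfand spectrum of an algebra of sequences
a smooth manifold with the given boundary. The result covers weighted
Laplacians, Laplace--Beltrami operators and Schr\"odinger operators.
\end{abstract}

\section{Introduction}
\subsubsection*{About the paper}
By a \emph{weighted manifold} $(\Omega,g,\mu)$ we mean a smooth compact
connected Riemannian manifold of dimension $n\geqslant2$, with boundary
$\Gamma\ne\emptyset$ and a smooth positive density $\mu$. Its Neumann Laplacian
is the operator in $L_2(\Omega,\mu)$ defined by the form
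$\int|\nabla u|^2d\mu$ on $H^1(\Omega)$. Let $\lambda_k$, $k\geqslant0$, be the
eigenvalues and $\varphi_k$ an orthonormal basis of eigenfunctions with
$\varphi_0>0$. The sequence $\{\lambda_k,\varphi_k|_\Gamma\}$ is the
\emph{boundary spectral data}.

The inverse problem for such data goes back to Gelfand \cite{G}. Uniqueness and
reconstruction were obtained by Belishev and Kurylev \cite{BKu}, by the boundary
control method combined with Tataru's theorem \cite{T}; see \cite{KKL,B17}.
There remains the question of existence: \emph{which sequences
$\{\lambda_k,\psi_k\}$ are the data of some manifold?}

For Sturm--Liouville operators the answer is classical \cite{GL}. In higher
dimensions the data are overdetermined, and one has to find the relations among
them. Characterizations are known for the scattering data of potentials
\cite{F,HN}, and for the Dirichlet-to-Neumann maps of surfaces \cite{HM,BKo}.
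The data of abstract systems with boundary control are treated in \cite{B01}.
The closest result is that of Belishev and Vakulenko \cite{BV}, who characterize
the response operators of bounded potentials in a \emph{given} Euclidean domain.
To our knowledge, no characterization was available for an unknown manifold.

We give one in Theorem~\ref{main}. It consists of five conditions:
\begin{enumerate}
\item normalization and growth conditions on $\lambda_k$ and $\psi_k$;
\item the wave projections commute;
\item polynomials in the eikonals are dense in the energy space;
\item the smooth states form an algebra, which the trace maps homomorphically
onto $C^\infty(\Gamma)$;
\item a Gram matrix with entries in this algebra has rank at least $n$.
\end{enumerate}
All of them are statements about vectors and operators in $\ell_2$ built from
the given sequence. None follows from the preceding ones.

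\subsubsection*{Content}
\noindent{\bf Eikonals.} A sequence $\{\lambda_k,\psi_k\}$ defines a wave
equation in $\ell_2$ with sources on $\Gamma$. The wave projections project onto
its reachable subspaces, and the eikonals are their integrals over time. We show
that Conditions 1--3 turn $\sum\lambda_ku_k^2$ into a local Dirichlet form.
Thus locality, the second order of the operator, and the Markov property are
conclusions.
\smallskip

\noindent{\bf Algebras.} Smooth states are the sequences with a certain
asymptotic expansion in powers of $\lambda_k^{-1}$. Under Conditions 4 and 5,
the spectrum of their algebra is a smooth $n$-manifold with boundary $\Gamma$.
\smallskip

\noindent{\bf Inverse problem.} We prove the characterization, adapt it to
$-\Delta_g$ and $-\Delta_g+q$, and give examples that separate the conditions.
\smallskip

\noindent{\bf Appendix.} It contains the construction of the charts.

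\subsubsection*{Comments}
Operator eikonals, and the recovery of a manifold as the spectrum of the algebra
they generate, are due to Belishev \cite{B09} and to Belishev and Demchenko
\cite{BD}. In those papers the manifold is known to exist. The idea that
commutativity singles out the data of local operators, and the parallel with
noncommutative geometry, go back to \cite{BV}.

Conditions 4 and 5 are modelled on the regularity and orientability axioms of
Connes' theorem \cite{C}; see also \cite{RV}. From there we borrow the use of
smooth functional calculus, of flows of derivations, and of eigenvalue growth as
a bound on dimension. The theorem itself does not apply here, since it starts
from a given algebra with a first order operator and produces a closed manifold.
The required reconstruction, including the boundary, is proved below in full.

\section{Eikonals}
All spaces and functions are real. Let $\Gamma$ be a smooth closed manifold of
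dimension $n-1\geqslant1$, possibly disconnected. Fix a smooth positive density
$dz$ on it; the conditions will not depend on this choice.

\subsection{Waves}
Suppose that numbers $\lambda_0\leqslant\lambda_1\leqslant\dots$ and functions
$\psi_k\in C^\infty(\Gamma)$ are given. For $h\in L_2(\Gamma)$ put
$h_k:=(h,\psi_k)_\Gamma=\int_\Gamma h\psi_k\,dz$.

\begin{condition}
One has $\lambda_0=0$ and $\lambda_k\geqslant ck^{2/n}$ with some $c>0$. The
function $\psi_0$ is a positive constant. Every nonzero $h\in L_2(\Gamma)$
satisfies
\[
\sum_k\frac{h_k^2}{1+\lambda_k}<\infty,\qquad \sum_kh_k^2=\infty .
\]
\end{condition}

Let $\cH:=\ell_2$ with the standard basis $e_k$, and let $Le_k=\lambda_ke_k$.
Denote by $\cH^m$ the domain of $L^{m/2}$ with the norm
$\|u\|_m=\|(1+L)^{m/2}u\|$, and put
\[
\cH^\infty:=\bigcap_m\cH^m,\qquad \cE(u,v):=\sum_k\lambda_ku_kv_k,\qquad
\one:=e_0/\psi_0 .
\]
By the closed graph theorem, $h\mapsto\{h_k\}$ is bounded from $L_2(\Gamma)$ to
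the dual of $\cH^1$. Hence $\gamma e_k:=\psi_k$ extends to a bounded
\emph{trace} operator $\gamma:\cH^1\to L_2(\Gamma)$.

The \emph{wave} produced by an impulse $h\in L_2(\Gamma)$ is
\[
w^h(t):=\sum_k\frac{\sin t\sqrt{\lambda_k}}{\sqrt{\lambda_k}}\,h_ke_k\in\cH ,
\]
where the fraction equals $t$ for $k=0$. For a nonempty open
$\sigma\subset\Gamma$, let $\cU^r_\sigma$ be the closed span of the $w^h(t)$
with $h\in L_2(\sigma)$ and $|t|<r$. The orthogonal projection $P^r_\sigma$ onto
$\cU^r_\sigma$ is a \emph{wave projection}. It is increasing and left continuous
in $r$, and vanishes for $r\leqslant0$.

Put $C_t:=\cos t\sqrt L$. Since $2C_tw^h(s)=w^h(s+t)+w^h(s-t)$, we have
\begin{equation}\label{speed}
C_t\,\cU^r_\sigma\subset\cU^{r+t}_\sigma,\qquad t>0 .
\end{equation}

\subsection{Operator eikonals}
\begin{condition}
All the projections $P^r_\sigma$ commute with each other.
\end{condition}

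An \emph{eikonal} is an operator of the form
\[
\tau=\int_0^T(I-P^r_\sigma)\,dr,\qquad T>0 .
\]
Its spectral projection for $(-\infty,r)$ is $P^r_\sigma$ if $r\leqslant T$, and
$I$ if $r>T$. Let $\fP$ be the commutative unital algebra of polynomials in the
eikonals.

\begin{proposition}\label{comm}
For $p,q,a\in\fP$ one has
\[
\|[p,[q,C_t]]\|=O(t^2),\qquad \|[a,[p,[q,C_t]]]\|=O(t^3),\qquad t\to+0 .
\]
Moreover, $\fP\one\subset\cH^1$.
\end{proposition}
\begin{proof}
We use a standard estimate for operators of finite propagation, cf.\ \cite{R}.
Say that a bounded operator $B$ has \emph{propagation} $t$ if, for all eikonals
$\tau$ and all $r$, both $B$ and $B^*$ map the spectral subspace $\{\tau<r\}$
into $\{\tau<r+t\}$. By \eqref{speed}, $C_t$ has propagation $t$. By Condition
2, this property survives multiplication by elements of $\fP$ on either side.

Let $Q_j$ be the spectral projection of $\tau$ for $[jt,(j+1)t)$, and let
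$\tau_0=t\sum jQ_j$. Then $\|\tau-\tau_0\|\leqslant t$, and $Q_iBQ_j=0$ for
$|i-j|\geqslant2$. Hence
\[
[\tau_0,B]=t\sum_jQ_{j+1}BQ_j-t\sum_jQ_{j-1}BQ_j ,
\]
so that $\|[\tau,B]\|\leqslant4t\|B\|$. It follows that
$\|[p,B]\|\leqslant c_p\,t\|B\|$ for $p\in\fP$. Since $[p,B]$ again has
propagation $t$, iteration gives both estimates.

Put $L_t:=2t^{-2}(I-C_t)$. Then $0\leqslant L_t\leqslant L$ and $L_t\one=0$, so
\begin{equation}\label{Lt}
(L_tp\one,q\one)=-\tfrac12\big([p,[q,L_t]]\one,\one\big)
=t^{-2}\big([p,[q,C_t]]\one,\one\big).
\end{equation}
The right side is bounded, and the eigenvalues of $L_t$ tend to those of $L$.
Fatou's lemma with $q=p$ gives $p\one\in\cH^1$.
\end{proof}

\begin{condition}
The set $\fP\one$ is dense in $\cH^1$.
\end{condition}

In particular, $\one$ is cyclic for the weak closure $\mathfrak M$ of $\fP$. By
the spectral theorem we may identify $\cH$ with $L_2(X,\mu)$, where $(X,\mu)$ is
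a finite measure space, in such a way that $\one=1$ and
$\mathfrak M=L_\infty(X,\mu)$. Every bounded operator commuting with $\fP$ then
belongs to $\mathfrak M$. The space $X$ is only a convenience: a vector $u$ is a
bounded function exactly when $u=a\one$ with $a\in\mathfrak M$, and in that case
the product $uv$ is the vector $av$.

\subsection{Locality}
We write $F_i$, $F_{ij}$ for the partial derivatives of a function $F$.

\begin{theorem}\label{local}
Under Conditions 1--3 there is a continuous symmetric bilinear map
$G:\cH^1\times\cH^1\to L_1(X,\mu)$ such that
\[
G(u,u)\geqslant0,\qquad \cE(u,v)=\int G(u,v)\,d\mu .
\]
If $f=(f^1,\dots,f^m)\in(\cH^1)^m$ and $F\in C^1(\R^m)$ has bounded gradient,
then $F(f)\in\cH^1$ and
\begin{equation}\label{chain}
G(F(f),v)=\sum_iF_i(f)\,G(f^i,v).
\end{equation}
\end{theorem}
In the language of \cite{BGL}, $\cE$ is a diffusion Dirichlet form with carr\'e
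du champ $G$. For bounded $f$, the restriction on the gradient is immaterial.

\begin{proof}
Let $p,q\in\fP$. The operators $-\frac12[p,[q,L_t]]$ are uniformly bounded as
$t\to0$. Their matrix elements between vectors of $\fP\one$ converge, because
$(L_tu,v)\to\cE(u,v)$ on $\cH^1$. So they have a weak limit $G(p,q)$. By the
second estimate of Proposition~\ref{comm}, this limit commutes with $\fP$, and
hence is a bounded function. The commutator identities give
\[
G(p,q)=G(q,p),\qquad G(ap,q)=aG(p,q)+pG(a,q),
\]
and \eqref{Lt} gives $\cE(p,q)=\int G(p,q)\,d\mu$.

Since $\cE\geqslant0$, every polynomial $F=F(p,q)$ satisfies
\[
\int\big(F_1^2G(p,p)+2F_1F_2G(p,q)+F_2^2G(q,q)\big)\,d\mu\geqslant0 .
\]
By approximation the inequality holds for all $F\in C^1$. Adding it for
$F=q\cos Rp$ and $F=q\sin Rp$, and letting $R\to\infty$, we get
$\int q^2G(p,p)\,d\mu\geqslant0$. As $\fP$ is dense in $L_2$, this means
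$G(p,p)\geqslant0$. By the Cauchy--Schwarz inequality,
$\|G(p,q)\|_{L_1}\leqslant\|p\|_1\|q\|_1$. Condition 3 now extends $G$ to
$\cH^1\times\cH^1$.

For $f\in\fP^m$, formula \eqref{chain} follows by approximating $F$ in $C^1$ by
polynomials. In general, take $f_l\in\fP^m$ converging to $f$ in $\cH^1$ and
almost everywhere. The $F(f_l)$ are bounded in $\cH^1$ and converge to $F(f)$ in
$\cH$, hence weakly in $\cH^1$. So the left sides of \eqref{chain} converge
weakly in $L_1$, while the right sides converge in norm.
\end{proof}

\section{Algebras}
\subsection{Algebra $\cS$}
Call $u\in\cH$ a \emph{smooth state} if there are $u^0=u,u^1,u^2,\ldots\in\cH$
and $h^0,h^1,\ldots\in C^\infty(\Gamma)$ such that
\begin{equation}\label{smooth}
\lambda_ku^j_k=u^{j+1}_k+h^j_k,\qquad j,k\geqslant0 .
\end{equation}
Thus $u_k$ has the asymptotic expansion $\sum_jh^j_k\lambda_k^{-j-1}$. Denote
the set of smooth states by $\cS$. By Condition 1,
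$\cH^\infty\subset\cS\subset\cH^1$, and $u$ determines $Au:=u^1\in\cS$ and
$Nu:=h^0$ uniquely. We have the Green formula
\begin{equation}\label{green}
\cE(u,v)=(Au,v)+(Nu,\gamma v)_\Gamma,\qquad u\in\cS,\ v\in\cH^1 .
\end{equation}
The map $N:\cS\to C^\infty(\Gamma)$ is onto, since $Nu=h$ for
$u_k=h_k/(1+\lambda_k)$.

\begin{condition}
$\cS$ is a subalgebra of $L_\infty(X,\mu)$, and $\gamma$ is a homomorphism of
$\cS$ onto $C^\infty(\Gamma)$.
\end{condition}

\begin{lemma}\label{calc}
{\rm(a)} If $\alpha\in L_1(X)$ and $\beta\in L_1(\Gamma)$ satisfy
$\int\alpha w\,d\mu=\int_\Gamma\beta\,\gamma w\,dz$ for all $w\in\cS$, then
$\alpha=0$ and $\beta=0$.

{\rm(b)} For $u,v\in\cS$ one has $2G(u,v)=uAv+vAu-A(uv)\in\cS$ and
$N(uv)=\gamma u\,Nv+\gamma v\,Nu$.

{\rm(c)} If $f\in\cS^m$ and $F\in C^\infty(\R^m)$, then $F(f)\in\cS$.
\end{lemma}
\begin{proof}
(a) The pairs $(w,\gamma w)$ form a unital algebra of bounded functions on
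$X\sqcup\Gamma$. It is dense in $L_2$. Indeed, if $(v,h)$ is orthogonal to all
$(e_k,\psi_k)$, then $h_k=-v_k$, so $h=0$ by Condition 1, and $v=0$. An
integrable function that annihilates this algebra also annihilates all
continuous functions of its elements. By truncation and dominated convergence it
annihilates $L_\infty$.

(b) For $w\in\cS$, formula \eqref{chain} gives
\[
G(uv,w)=G(u,vw)+G(v,uw)-2wG(u,v).
\]
Integrate this, use \eqref{green} three times, and apply (a).

(c) For polynomial $F$, (b) and induction give
\[
AF(f)=\sum F_i(f)Af^i-\sum F_{ij}(f)G(f^i,f^j),\qquad
NF(f)=\sum F_i(\gamma f)Nf^i .
\]
Approximate a smooth $F$ by polynomials in $C^2$ on a large cube. The relation
\eqref{smooth} with $j=0$ passes to the limit, with $u^1$ and $h^0$ given by
these two right sides. Here $h^0$ is smooth, and $u^1$ is again a smooth
function of finitely many elements of $\cS$. So the step can be repeated.
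\end{proof}

\begin{condition}
There are $a^1,\dots,a^K\in\cS$ such that the sum of the principal $n\times n$
minors of the matrix $\{G(a^i,a^j)\}$ is invertible in $\mathfrak M$.
\end{condition}

By Lemma~\ref{calc}(b), this condition involves only $A$ and the product.

\subsection{Spectrum}
Assume Conditions 1--5. The uniform closure of $\cS$ is isomorphic to
$C(\Omega)$, where the compact Hausdorff space $\Omega$ is its Gelfand spectrum.
Integration against $\mu$ defines a Radon measure of full support on $\Omega$,
which we also denote by $\mu$. Then $\cH=L_2(\Omega,\mu)$. By the closed graph
theorem, there is $m_0$ such that
\begin{equation}\label{sup}
\|u\|_{C(\Omega)}\leqslant C\|u\|_{m_0},\qquad u\in\cH^\infty .
\end{equation}

If $u\in\cS$ and $|c|>\|u\|_{C(\Omega)}$, then $u-c$ is invertible in $\cS$ by
Lemma~\ref{calc}(c). So every character of $\cS$ is continuous, and is a point
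of $\Omega$. In particular, the characters $u\mapsto\gamma u(z)$ embed $\Gamma$
into $\Omega$ as a closed subset, and $\gamma u=u|_\Gamma$. Put
$\Omega^\circ:=\Omega\setminus\Gamma$.

By Lemma~\ref{calc}(c), $\cS$ contains cutoff functions and partitions of unity.
The product rules then show that $G$, $A$ and $N$ are local. For an open
$O\subset\Omega$, let $\cS(O)$ consist of the functions on $O$ that locally
coincide with elements of $\cS$. Those with compact support form a space
$\cS_c(O)\subset\cS$. Locality gives $\cS_c(\Omega^\circ)\subset\cH^\infty$.

\subsubsection*{Frames}
A \emph{frame} is an open set $O$ together with $y=(y^1,\dots,y^n)\in\cS^n$ such
that the matrix $g^{ij}:=G(y^i,y^j)$ is positive definite on $O$. By Condition
5, frames cover $\Omega$. The inverse matrix $g_{ij}$ has entries in $\cS(O)$.
Summing over repeated indices, put
\[
\partial_i:=g_{ij}G(y^j,\cdot),\qquad b_i:=G(y^j,g_{ij})-g_{ij}Ay^j,\qquad
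\nu_i:=g_{ij}Ny^j .
\]
The $\partial_i$ are derivations of $\cS(O)$ with $\partial_iy^j=\delta_i^j$.
Formula \eqref{green} for $u=y^j$ and $v=g_{ij}w$ reads
\begin{equation}\label{parts}
\int(\partial_i+b_i)w\,d\mu=\int_\Gamma\nu_iw\,dz,\qquad w\in\cS_c(O).
\end{equation}
The next three lemmas are proved in the Appendix.

\begin{lemma}\label{dim}
$\Omega^\circ$ is dense in $\Omega$. In every frame,
\begin{gather}
[\partial_i,\partial_j]=0,\qquad G(u,v)=g^{ij}\,\partial_iu\,\partial_jv,
\label{flat}\\
Au=-(\partial_i+b_i)(g^{ij}\partial_ju),\qquad Nu=\nu_ig^{ij}\partial_ju .
\label{AN}
\end{gather}
\end{lemma}

\begin{lemma}\label{int}
Let $(O,y)$ be a frame and $x_0\in O\cap\Omega^\circ$. Then $y$ maps a
neighborhood of $x_0$ homeomorphically onto an open subset of $\R^n$. In this
chart the elements of $\cS$ are smooth, the $\partial_i$ are the partial
derivatives, and $\mu=\rho\,dy$, where $\rho$ is smooth and positive and
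$\partial_i\rho=b_i\rho$.
\end{lemma}

\begin{lemma}\label{bd}
Every $x_0\in\Gamma$ lies in a frame for which the same conclusions hold with a
closed half-space in place of $\R^n$. Near $x_0$, the chart maps $\Gamma$
diffeomorphically onto an open part of the boundary of the half-space.
\end{lemma}

\begin{theorem}\label{mfd}
$\Omega$ is a smooth compact $n$-manifold with boundary $\Gamma$, and
$\cS=C^\infty(\Omega)$. The measure $\mu$ is a smooth positive density, and
$G(u,v)=g(\nabla u,\nabla v)$ for a smooth Riemannian metric $g$.
\end{theorem}
\begin{proof}
The charts of Lemmas \ref{int} and \ref{bd} cover $\Omega$. They are compatible,
since their components belong to $\cS$ and are therefore smooth in every chart.
Thus $\cS\subset C^\infty(\Omega)$. The reverse inclusion follows from
Lemma~\ref{calc}(c) and a partition of unity. The metric is given by
\eqref{flat}.
\end{proof}

\section{Inverse problem}
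\subsection{Characterization}
We need two known facts about a weighted manifold $(\Omega,g,\mu)$. Build the
objects of Section 2.1 from its data, and identify $\ell_2$ with
$L_2(\Omega,\mu)$ by $e_k\mapsto\varphi_k$. By Duhamel's formula, $\cU^r_\sigma$
is the closure of the set of states that the wave equation reaches in time $r$
under Neumann controls supported in $\sigma$. The first fact is approximate
controllability \cite{T,KKL,O}.

\begin{proposition}\label{control}
$\cU^r_\sigma$ consists of all functions in $L_2(\Omega,\mu)$ that vanish
outside $\{x:\dist(x,\sigma)<r\}$.
\end{proposition}

The second fact is geometric \cite[Chapters 2 and 3]{KKL}.

\begin{proposition}\label{coord}
The functions $d_z=\dist(\cdot,z)$, $z\in\Gamma$, separate the points of
$\Omega$. Near each interior point, some $n$ of them are smooth coordinates.
\end{proposition}

\begin{theorem}\label{main}
A sequence $\{\lambda_k,\psi_k\}$ is the boundary spectral data of a weighted
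manifold with boundary $\Gamma$ if and only if it satisfies Conditions 1--5. The
manifold is then the spectrum of the algebra $\cS$.
\end{theorem}
\begin{proof}
\emph{Sufficiency.} Take $(\Omega,g,\mu)$ from Theorem~\ref{mfd}. The space
$\cS=C^\infty(\Omega)$ is dense in both $\cH^1$ and $H^1(\Omega)$, and on it
$\cE(u,u)=\int|\nabla u|^2d\mu$. Hence $L$ is the Neumann Laplacian. The $e_k$
form an orthonormal basis of its eigenfunctions, with eigenvalues $\lambda_k$
and traces $\gamma e_k=\psi_k$. Since $\lambda_1>0$, the manifold is connected.

\emph{Necessity.} The bound on $\lambda_k$ follows from Weyl's law, and the
convergence in Condition 1 from the trace theorem. If $\sum h_k^2<\infty$, then
the measure $h\,dz$, which is carried by $\Gamma$, has a density in
$L_2(\Omega)$. So $h=0$.

By Proposition~\ref{control}, the wave projections are multiplications by
indicators. This gives Condition 2, and shows that the eikonals are
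multiplications by $\min\{\dist(\cdot,\sigma),T\}$.

Let $\mathcal D$ be the closure of $\fP\one$ in $H^1(\Omega)$. It is weakly
closed, so it contains the uniform limits of its elements with bounded Lipschitz
constants. Hence it contains the algebra of all functions
$F(d_{z_1},\dots,d_{z_m})$ with Lipschitz $F$. By Proposition~\ref{coord}, this
algebra contains cutoff functions, and therefore all smooth functions with
compact support in the interior. Thus $H^1_0(\Omega)\subset\mathcal D$. For
$h\in C^\infty(\Gamma)$ and large $C$, the function $\min_z\{h(z)+Cd_z\}$
belongs to $\mathcal D$ and has trace $h$. So $\mathcal D=H^1(\Omega)$, which is
Condition 3. In particular, the product of Section 2.2 is the pointwise one.

The relations \eqref{smooth} say that $u^j$ is a weak solution of a Neumann
problem with right side $u^{j+1}$ and smooth boundary data. Elliptic regularity
and Green's formula give $\cS=C^\infty(\Omega)$, and Condition 4 follows. For
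Condition 5, take the components of an embedding $\Omega\to\R^K$.
\end{proof}

\subsection{Laplace--Beltrami and Schr\"odinger operators}
\begin{corollary}
A sequence is the data of a Riemannian manifold with $\mu={\rm vol}_g$ if and
only if it satisfies Conditions 1--5 and
\[
\lim_{t\to+0}(4\pi t)^{n/2}\sum_ke^{-t\lambda_k}(pe_k,e_k)=(p\one,\one),
\qquad p\in\fP .
\]
\end{corollary}
\begin{proof}
On a weighted manifold, the left side is $\int p\,d{\rm vol}_g$ by the local
Weyl law, and the right side is $\int p\,d\mu$. By Proposition~\ref{coord} and
the Stone--Weierstrass theorem, $\fP$ is dense in $C(\Omega)$.
\end{proof}

Now consider the operator $-\Delta_g+q$ in $L_2(\Omega,{\rm vol}_g)$ with a
Robin boundary condition. The potential and the Robin coefficient are smooth,
and the data are defined as before.

\begin{corollary}
A sequence is the data of such an operator if and only if $\psi_0>0$, the
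sequence $\{\lambda_k-\lambda_0,\ \psi_k/\psi_0\}$ satisfies Conditions 1--5,
and
\begin{equation}\label{two}
\lim_{t\to+0}(4\pi t)^{n/2}\sum_ke^{-t\lambda_k}\psi_k(z)^2=2,\qquad z\in\Gamma .
\end{equation}
\end{corollary}
\begin{proof}
Multiplication by a smooth $w>0$ carries the Neumann Laplacian of
$(\Omega,g,w^2{\rm vol}_g)$ unitarily to $-\Delta_g+w^{-1}\Delta_gw$, with the
Robin condition satisfied by $w$. Relation \eqref{two} is the classical
asymptotics of a Robin heat kernel at a boundary point. Taking $w=\varphi_0$ we
get necessity.

Conversely, Theorem~\ref{main} gives a weighted manifold. Write
$\mu=w^2{\rm vol}_g$ and put $q=w^{-1}\Delta_gw+\lambda_0$. The resulting
operator has the data $\{\lambda_k,w\psi_k/\psi_0\}$. These data also satisfy
\eqref{two}, so $w|_\Gamma=\psi_0$.
\end{proof}

\subsection{Comments}
The first four items show that no condition follows from the preceding ones.
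\smallskip

\noindent$\bullet$ Take the product of a circle and a star with three unit
edges, with Kirchhoff conditions at the junction. Let $\Gamma$ consist of the
three end circles $\sigma_1,\sigma_2,\sigma_3$. Condition 1 holds. Let $1<r<2$,
and consider rotation invariant functions supported near the junction. By
d'Alembert's formula, $P^r_{\sigma_i}$ projects the triple of their values on
the three edges onto the plane $u_j=u_k$, where $\{i,j,k\}=\{1,2,3\}$. These
projections do not commute, so Condition 2 fails.
\smallskip

\noindent$\bullet$ In the data of the unit disc, replace $\psi_k$ by $J\psi_k$,
where $J$ is convolution with a Poisson kernel. Since $J$ is injective and its
range consists of analytic functions, $JL_2(\sigma)$ is dense in $L_2(\Gamma)$.
So $P^r_\sigma$ does not depend on $\sigma$. Conditions 1 and 2 hold. All
eikonals are radial, so Condition 3 fails.
\smallskip

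\noindent$\bullet$ On the flat cylinder $[0,1]\times S^1$ take a positive weight
$\rho(x)\in C^2$ that fails to be smooth exactly at $x=1/2$. Conditions 1--3
hold as in Theorem~\ref{main}, because Tataru's theorem allows bounded lower
order terms. Choose an eigenfunction $u(x)$ with $u'(1/2)\ne0$. Under Condition
4, the operator $u'\partial_x$ would preserve $\cS$. Then $u$, and hence $\rho$,
would be smooth near $1/2$. So Condition 4 fails.
\smallskip

\noindent$\bullet$ Take the even eigenfunctions of the unit disc, with
$\Gamma=S^1/\{\pm1\}$. Conditions 1--4 are verified as in Theorem~\ref{main},
using that the centre has zero capacity. Here $\cS$ consists of the even smooth
functions. Their gradients vanish at the centre, so Condition 5 fails.
\smallskip

\noindent$\bullet$ Conditions 2--5 are nonlinear, and each involves the whole
sequence. They do not give a test on finitely many terms. Also, we consider only
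smooth coefficients and complete spectral data. So Theorem~\ref{main} does not
contain the result of \cite{BV}, which allows bounded potentials and a finite
observation time.

\section{Appendix}
Conditions 1--5 are assumed throughout this section.

\subsection{Proof of Lemma \ref{dim}}
Suppose that a nonempty open subset of $\Omega$ lies in $\Gamma$. Since $\gamma$
is onto, near a point of this subset all the $a^j$ are smooth functions of $n-1$
elements of $\cS$. By \eqref{chain} and locality, the matrix $\{G(a^i,a^j)\}$
has rank at most $n-1$ there. This contradicts Condition 5. So $\Omega^\circ$ is
dense.

Let $O\subset\Omega^\circ$ be open. Call a derivation $Y$ of $\cS(O)$
\emph{admissible} if it obeys the chain rule and there is $b\in\cS(O)$ such that
$\int(Y+b)w\,d\mu=0$ for all $w\in\cS_c(O)$. By \eqref{green}, each $G(u,\cdot)$
is admissible. Admissible derivations form an $\cS(O)$-module, and two
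integrations by parts show that it is closed under commutators.

We claim that if $Y_1,\dots,Y_m$ are admissible, $f\in\cS^m$, and
$\det\{Y_if^j\}\ne0$ at some point, then $m\leqslant n$. Shrinking $O$ and
taking linear combinations, we may assume that $Y_if^j=\delta_i^j$. We now use
Malliavin's integration by parts argument \cite{M}. For $w\in\cS_c(O)$ and every
multi-index $\alpha$,
\[
\Big|\int(\partial^\alpha F)(f)\,w\,d\mu\Big|\leqslant C_{\alpha,w}\sup|F| .
\]
So the Fourier transform of $f_*(w\mu)$ decays rapidly, and this measure has a
smooth density on $\R^m$.

Fix a nonzero $\chi\in\cS_c(O)$, and a ball $B$ on which the density of
$f_*(\chi^2\mu)$ is bounded away from zero. For $F\in C_c^\infty(B)$, the
function $u=\chi F(f)$ satisfies
\[
\|u\|^2\geqslant c\|F\|^2_{L_2(B)},\qquad
\cE(u,u)\leqslant C\|F\|^2_{H^1(B)} .
\]
The second bound follows from \eqref{chain} and the boundedness of the density
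of $f_*(w\mu)$, where $w\geqslant0$ equals $1$ near $\supp\chi$. The minimax
principle gives $\lambda_k\leqslant C(1+k)^{2/m}$. By Condition 1,
$m\leqslant n$, as claimed.

Now let $(O,y)$ be a frame. An admissible derivation $Y$ on
$O\cap\Omega^\circ$ with $Yy^j=0$ for all $j$ must vanish. Otherwise $Yv\neq0$
somewhere for some $v\in\cS$, and the claim fails for
$\partial_1,\dots,\partial_n,Y$ and $f=(y,v)$. Apply this to
$[\partial_i,\partial_j]$ and to $G(u,\cdot)-g^{ij}(\partial_iu)\partial_j$. We
get \eqref{flat} on $O\cap\Omega^\circ$, and by continuity on $O$.

Finally, \eqref{flat} and \eqref{parts} give, for $w\in\cS_c(O)$,
\[
\cE(u,w)=-\int w\,(\partial_i+b_i)(g^{ij}\partial_ju)\,d\mu
+\int_\Gamma w\,\nu_ig^{ij}\partial_ju\,dz .
\]
Comparing this with \eqref{green} and using Lemma~\ref{calc}(a), we obtain
\eqref{AN}. \qed

\subsection{Flows}
The following lemma rests on estimates of the kind used in Nelson's commutator
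theorem \cite[Section X.5]{RS}.

\begin{lemma}\label{flow}
Let $(O,y)$ be a frame and $Y=\chi c^i\partial_i$, where $\chi\in\cS_c(O)$ and
the constants $c^i$ satisfy $c^i\nu_i=0$ on $O\cap\Gamma$.

{\rm(a)} $Y$ extends to a bounded operator $\cH^1\to\cH$. For $u\in\cH^1$ there
is a weakly continuous function $t\mapsto u(t)\in\cH^1$ such that
$u(t)=u+\int_0^tYu(r)\,dr$.

{\rm(b)} If $O\subset\Omega^\circ$, there is a continuous flow $\Phi_t$ on
$\Omega$ with the following property. For $u\in\cS$, the function
$t\mapsto u\circ\Phi_t-u$ is smooth with values in $\cH^\infty$, and its
derivative is $Y(u\circ\Phi_t)=(Yu)\circ\Phi_t$.
\end{lemma}
\begin{proof}
(a) Boundedness follows from \eqref{flat}. By \eqref{parts},
$|\int Yw\,d\mu|\leqslant C\|w\|_{L_1}$ for $w\in\cS$. By \eqref{flat},
\[
G(Yu,u)-\tfrac12YG(u,u)
=g^{jk}(\partial_j\chi)c^i\,\partial_iu\,\partial_ku
-\tfrac12(Yg^{jk})\,\partial_ju\,\partial_ku ,
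\]
and the right side is at most $CG(u,u)$ in absolute value. Taking $w=u^2$ and
$w=G(u,u)$, we obtain
\begin{equation}\label{energy}
|(Yu,u)_m|\leqslant C_m\|u\|_m^2
\end{equation}
for $u\in\cS$ and $m=0,1$.

Let $\Pi_l$ be the projection onto the span of $e_0,\dots,e_l$. Solve the finite
system $\dot u_l=\Pi_lYu_l$, $u_l(0)=\Pi_lu$. Since $\Pi_l$ is orthogonal in
every $\cH^m$, \eqref{energy} gives
$\|u_l(t)\|_m\leqslant e^{C_m|t|}\|u\|_m$. The embedding $\cH^1\subset\cH$ is
compact. So a subsequence converges in $\cH$, locally uniformly in $t$, and
weakly in $\cH^1$. Its limit is the required solution.

(b) Say that $D=\sum_{|\alpha|\leqslant m}c_\alpha\partial^\alpha$, with
$c_\alpha\in\cS_c(O)$, has order $m$. By \eqref{flat} and \eqref{AN}, the usual
rules for the orders of products and commutators hold, with $A$ counted as order
two. We show by induction that
\begin{equation}\label{ell}
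\|Du\|\leqslant C\|u\|_m,\qquad u\in\cH^\infty .
\end{equation}
This is clear for $m\leqslant1$. Let $m\geqslant2$, let $D'$ have order $m-1$,
and put $v=D'u$. Then
\[
\cE(v,v)=(D'Au,v)+([A,D']u,v).
\]
Integrate by parts once in each term and use the induction hypothesis. The right
side is at most $C(\|Au\|_{m-2}+\|u\|_{m-1})\|v\|_1$. Thus
$\|D'u\|_1\leqslant C\|u\|_m$, which implies \eqref{ell}.

The operator $[(1+A)^j,Y]$ has order $2j$. So \eqref{ell} and the case $m=0$ of
\eqref{energy} give \eqref{energy} on $\cH^\infty$ for all even $m$. Also, $Y$
is continuous on $\cH^\infty$. For $u\in\cH^\infty$, the construction in (a)
therefore yields a solution $T_tu$ that is smooth with values in $\cH^\infty$.
For $u\in\cS$ put $T_tu:=T_t(\chi_1u)+(1-\chi_1)u$, where $\chi_1\in\cS_c(O)$
equals $1$ near $\supp\chi$.

By \eqref{energy} with $m=0$, an $\cS$-valued solution of $\dot u=Yu$ that is
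$C^1$ in $\cH$ is determined by its initial value. By \eqref{sup}, the product
$T_tu\cdot T_tv$ is such a solution. Hence $T_t$ is a group of automorphisms of
$\cS$. It acts on the characters, so $T_tu=u\circ\Phi_t$. The flow is continuous
by \eqref{sup}, and the group property gives $YT_t=T_tY$.
\end{proof}

\subsection{Proof of Lemma \ref{int}}
We first construct an $n$-dimensional plaque through $x_0$, and then show that
it contains a neighborhood of $x_0$. We may assume that $O\subset\Omega^\circ$
and $y(x_0)=0$.

Take $\chi\in\cS_c(O)$ equal to $1$ on an open set $O'\ni x_0$. Let $\Phi^i_t$
be the flow of $Y_i=\chi\partial_i$. As long as $\Phi^i_rx$ stays in $O'$,
\[
\frac d{dr}\,\big(Y_j(u\circ\Phi^i_{t-r})\big)(\Phi^i_rx)
=\big([Y_i,Y_j](u\circ\Phi^i_{t-r})\big)(\Phi^i_rx)=0 .
\]
So $Y_j(u\circ\Phi^i_t)=(Y_ju)\circ\Phi^i_t$ near $x_0$ for small $t$.
Consequently, on a small ball $B\subset\R^n$ centred at $0$, the map
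$s(t):=\Phi^1_{t_1}\cdots\Phi^n_{t_n}x_0$ satisfies
\begin{equation}\label{plaque}
\frac{\partial}{\partial t_i}(u\circ s)=(\partial_iu)\circ s,\qquad u\in\cS .
\end{equation}
In particular, all $u\circ s$ are smooth, and $y(s(t))=t$. By \eqref{AN},
$(Au)\circ s=A_s(u\circ s)$, where $A_s$ is a differential operator with smooth
coefficients on $B$.

Take $F\in C_c^\infty(B)$ equal to $1$ near $0$, and put
$v_k:=\int F\,(e_k\circ s)\,dt$. For every $j$,
\[
\lambda_k^jv_k=\int\big((A_s^*)^jF\big)\,(e_k\circ s)\,dt
=O\big((1+\lambda_k)^{m_0/2}\big)
\]
by \eqref{sup}. The exponent on the right does not depend on $j$. By Condition
1, $v:=\sum v_ke_k$ therefore belongs to $\cH^\infty$. The expansion of any
$u\in\cH^\infty$ converges uniformly, so
\begin{equation}\label{dual}
\int uv\,d\mu=\int F\,(u\circ s)\,dt,\qquad u\in\cS_c(\Omega^\circ).
\end{equation}
Thus $v\mu=s_*(F\,dt)$ as measures on $\Omega^\circ$. Since $v$ is continuous
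and $\mu$ has full support, the open set $\{x\in\Omega^\circ:v(x)\ne0\}$ lies in
$s(B)$.

It remains to show that this set contains $x_0$. In \eqref{dual} replace $u$ by
$\partial_iu$, where $u\in\cS_c(O)$ is supported in the region where $|y|$ is
small. The right side vanishes by \eqref{plaque}. Then \eqref{parts} gives
$(\partial_i+b_i)v=0$ near $x_0$. So $v\circ s$ satisfies a linear homogeneous
ordinary differential equation along each ray from $0$. If $v(x_0)$ were zero,
$v$ would vanish on $s(B')$ for a small closed ball $B'$. But the
$v\mu$-measure of $s(B')$ is the volume of $B'$. Hence $v(x_0)\ne0$.

We conclude that $y$ is a homeomorphism near $x_0$, with inverse $s$, and that
$\rho=1/v$ there. \qed

\subsection{Proof of Lemma \ref{bd}}
By Lemma~\ref{int}, $\Omega^\circ$ is a smooth manifold and
$C_c^\infty(\Omega^\circ)\subset\cS$. Since $\cS$ is dense in $\cH^1$, we have
$\cH^1\subset H^1_{\rm loc}(\Omega^\circ)$, and on $\Omega^\circ$ the operator
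$Y$ of Lemma~\ref{flow} acts as a weak derivative. Let $(O,y)$ be a frame
containing $x_0\in\Gamma$.
\smallskip

\noindent{\bf 1.} \emph{Straightening $\Gamma$.} Since $N$ is onto, \eqref{AN}
shows that $\nu=(\nu_1,\dots,\nu_n)$ vanishes nowhere on $O\cap\Gamma$. Put
$D_i=\partial_i+b_i$. The commutator $[D_i,D_j]=\partial_ib_j-\partial_jb_i$
vanishes on $O\cap\Omega^\circ$ by Lemma~\ref{int}, and hence on $O$. So
\eqref{parts} yields
\[
\int_\Gamma(\nu_iD_j-\nu_jD_i)w\,dz=0,\qquad w\in\cS_c(O).
\]
Let $u\in\cS$ vanish on an open part of $O\cap\Gamma$. Taking $w=uv$ with
arbitrary $v$ of small support, we see that
$(\nu_i\partial_j-\nu_j\partial_i)u=0$ on that part. Therefore the derivations
$\nu_i\partial_j-\nu_j\partial_i$ descend to vector fields on $O\cap\Gamma$.

The images of these fields under $d(y|_\Gamma)$ span the hyperplane $\nu^\perp$.
So $y|_\Gamma$ is an immersion with conormal $\nu$. Compose $y$ with a local
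diffeomorphism of $\R^n$ and shrink $O$. We obtain a frame in which $y(x_0)=0$,
the set $O\cap\Gamma$ is mapped diffeomorphically onto an open part of
$\{t_n=0\}$, and
\begin{equation}\label{nu}
\nu_1=\dots=\nu_{n-1}=0,\qquad\nu_n\ne0 .
\end{equation}

\noindent{\bf 2.} \emph{Sheets.} Fix $\theta\in\cS_c(O)$ with $\theta(x_0)=1$.
Put
\[
B^\pm=\{|t|<\varepsilon,\ \pm t_n>0\},\qquad B^0=\{|t|<\varepsilon,\ t_n=0\},
\]
where $\varepsilon$ is so small that $B^0\subset y(O\cap\Gamma)$ and
$10\varepsilon\sup|(\partial_1\theta,\dots,\partial_n\theta)|<1$. For
$t\in B^0$, let $z(t)$ be the point of $O\cap\Gamma$ with $y=t$.

A \emph{sheet} is a continuous map $s$ from $B^+$ or $B^-$ to $\{\theta>0\}$
such that $y(s(t))=t$. Since $y$ is a local diffeomorphism on
$O\cap\Omega^\circ$, distinct sheets have disjoint open images. Every $x$ with
$y(x)\in B^\pm$ and $\theta(x)>1/5$ lies on a sheet. Indeed, along the lift of a
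segment of $B^\pm$ starting at $x$, the function $\theta$ changes by less than
$1/5$. So the lift stays in a compact subset of $O\cap\Omega^\circ$ and exists
up to the end of the segment. These lifts form a sheet.

On a sheet, all derivatives of $u\circ s$, $u\in\cS$, and of $\log\rho$ are
bounded. Hence $s$ extends continuously to the closed half-ball, with values in
$\supp\theta$. The functions $u\circ s$ and $\rho>0$ are smooth up to the
boundary.

The ratio $\sup\rho/\inf\rho$ and the coefficients $g^{ij}$ are bounded
uniformly over the sheets. Transplanting a fixed bump function to each sheet, we
get elements of $\cS$ with disjoint supports and uniformly bounded Rayleigh
quotients. Since $\lambda_k\to\infty$, there are finitely many sheets.

The points with $y^n\ne0$ are dense in $O$. So the closures of the sheets cover
the neighborhood $\{\theta>1/2,\ |y|<\varepsilon\}$ of $x_0$. One of these
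finitely many closed sets contains a nonempty open piece of $\Gamma$ inside this
neighborhood. Thus there are a sheet $s$ and a point $t'\in B^0$ such that
$s=z$ on a neighborhood of $t'$ in $B^0$. On this sheet $\theta\geqslant3/10$.
Changing the sign of $y^n$ if necessary, we assume that $s$ lies over $B^+$.
\smallskip

\noindent{\bf 3.} \emph{If $s=z$ near a point $t^*\in B^0$, then the closed
sheet contains a neighborhood of $z(t^*)$ in $\Omega$, and $\Gamma$ is
$\mu$-null in this neighborhood.}

Let $F$ be smooth on the closed half-space, with small support near $t^*$.
Define $v_F\in\cH$ to be $F\circ y$ on $s(B^+)$ and zero elsewhere. Put
$A_s=-\rho^{-1}\partial_i\rho g^{ij}\partial_j$. The functions $e_k\circ s$
solve $A_se=\lambda_ke$. Since $Ne_k=0$, formulas \eqref{AN} and \eqref{nu} show
that they satisfy $g^{nj}\partial_je=0$ on $B^0$ near $t^*$. The classical Green
formula in $B^+$ gives
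\[
\lambda_k(v_F,e_k)=(v_{A_sF},e_k)+(h,\psi_k)_\Gamma ,
\]
where $h\in C^\infty(\Gamma)$ does not depend on $k$. The same applies to $A_sF$
in place of $F$. Iterating, we obtain \eqref{smooth}. So $v_F\in\cS$.

Choose $F(t^*)=1$. The continuous representative of $v_F$ equals $1$ at
$z(t^*)$, and vanishes outside the compact set $s(\supp F)$. So $\{v_F\ne0\}$ is
a neighborhood of $z(t^*)$ inside the closed sheet. It meets $\Gamma$ in a
$\mu$-null set, because $v_F=0$ $\mu$-almost everywhere on $\Gamma$ by
definition.
\smallskip

\noindent{\bf 4.} \emph{One has $s=z$ on the whole of $B^0$.}

Otherwise $x:=s(t'')\in\Omega^\circ$ for some $t''\in B^0$. Near $x$, the map
$y$ is a chart. One half of this chart lies on $s$. The other half lies on a
sheet $\tilde s$ over $B^-$, since $\theta(x)>1/5$.

By step 3, $y^n\geqslant0$ near $s(t')$. Hence $\tilde s(t')\ne s(t')$. Choose
$u\in\cS$ equal to $1$ near $s(t')$ and to $0$ near $\tilde s(t')$. Apply
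Lemma~\ref{flow}(a) with $c=t'-t''$ and with $\chi=1$ on $\supp\theta$; this is
allowed by \eqref{nu}. On each of the two sheets, the solution $u(r)$ satisfies
a transport equation with constant coefficients. So at $r=1$ its values over
points near $t''$ are the values of $u$ over points near $t'$. Thus, near $x$,
the function $u(1)$ equals $1$ for $y^n>0$ and $0$ for $y^n<0$. This contradicts
$u(1)\in H^1_{\rm loc}(\Omega^\circ)$.
\smallskip

We may now apply step 3 with $t^*=0$. It shows that near $x_0$ the map $y$ is a
homeomorphism, with inverse $s$, onto a relatively open subset of
$\{t_n\geqslant0\}$, and that $\mu=\rho\,dy$ there. The smoothness assertions
were proved in steps 1 and 2. \qed

\begin{thebibliography}{99}
\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux. \emph{Analysis and Geometry of
Markov Diffusion Operators}. Springer, 2014.
\bibitem{B01} M.I.~Belishev. Dynamical systems with boundary control: models and
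characterization of inverse data. \emph{Inverse Problems} 17 (2001), 659--682.
\bibitem{B09} M.I.~Belishev. Geometrization of rings as a method for solving
inverse problems. In: \emph{Sobolev Spaces in Mathematics III}, Springer, 2009.
\bibitem{B17} M.I.~Belishev. Boundary control and tomography of Riemannian
manifolds (the BC-method). \emph{Russian Math. Surveys} 72 (2017), 581--644.
\bibitem{BD} M.I.~Belishev, M.N.~Demchenko. Elements of noncommutative geometry
in inverse problems on manifolds. arXiv:1306.3040.
\bibitem{BKo} M.I.~Belishev, D.V.~Korikov. On characterization of
Dirichlet-to-Neumann map of Riemannian surface with boundary. arXiv:2103.03944.
\bibitem{BKu} M.I.~Belishev, Ya.V.~Kurylev. To the reconstruction of a
Riemannian manifold via its spectral data (BC-method). \emph{Comm. PDE} 17
(1992), 767--804.
\bibitem{BV} M.I.~Belishev, A.F.~Vakulenko. On characterization of inverse data
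in the boundary control method. arXiv:1602.05066.
\bibitem{C} A.~Connes. On the spectral characterization of manifolds.
\emph{J. Noncommut. Geom.} 7 (2013), 1--82.
\bibitem{F} L.D.~Faddeev. Inverse problem of quantum scattering theory II.
\emph{J. Soviet Math.} 5 (1976), 334--396.
\bibitem{G} I.M.~Gelfand. Some aspects of functional analysis and algebra.
\emph{Proc. ICM (Amsterdam, 1954)}, vol.~1, 253--276.
\bibitem{GL} I.M.~Gelfand, B.M.~Levitan. On the determination of a differential
equation from its spectral function. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 15
(1951), 309--360.
\bibitem{HM} G.~Henkin, V.~Michel. On the explicit reconstruction of a Riemann
surface from its Dirichlet--Neumann operator. \emph{Geom. Funct. Anal.} 17
(2007), 116--155.
\bibitem{HN} G.M.~Henkin, R.G.~Novikov. The $\bar\partial$-equation in the
multidimensional inverse scattering problem. \emph{Russian Math. Surveys} 42:3
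(1987), 109--180.
\bibitem{KKL} A.~Katchalov, Y.~Kurylev, M.~Lassas. \emph{Inverse Boundary
Spectral Problems}. Chapman \& Hall/CRC, 2001.
\bibitem{M} P.~Malliavin. Stochastic calculus of variation and hypoelliptic
operators. \emph{Proc. Int. Symp. on Stochastic Differential Equations (Kyoto,
1976)}, Wiley, 1978, 195--263.
\bibitem{O} L.~Oksanen. Solving an inverse problem for the wave equation by
using a minimization algorithm and time-reversed measurements. arXiv:1101.4836.
\bibitem{RS} M.~Reed, B.~Simon. \emph{Methods of Modern Mathematical Physics
II}. Academic Press, 1975.
\bibitem{RV} A.~Rennie, J.C.~V\'arilly. Reconstruction of manifolds in
noncommutative geometry. arXiv:math/0610418.
\bibitem{R} J.~Roe. \emph{Lectures on Coarse Geometry}. AMS, 2003.
\bibitem{T} D.~Tataru. Unique continuation for solutions to PDE's; between
H\"ormander's theorem and Holmgren's theorem. \emph{Comm. PDE} 20 (1995),
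855--884.
\end{thebibliography}
\end{document}
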